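# A short proof that weak-ACCP monoid algebras need not satisfy ACCP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gotti and Li constructed a rank-two monoid whose algebra over any field is weak-ACCP, hence atomic, but does not satisfy ACCP. We give a short, self-contained proof of their theorem, for their monoid and every field. It rests on one elementary lemma about cosets of exponents. The same lemma gives the same conclusion in rank one, for every field and every monoid $\langle (a/b)^n : n\ge 0\rangle$ with $1<a<b$ coprime. This extends a theorem of Bu, Gotti, Li and Zhao and proves a conjecture of Gotti.

## 1. Introduction

An element $x$ of a cancellative commutative monoid, or a nonzero element of a domain, is **ACCP** if every ascending chain of principal ideals starting at $(x)$ stabilizes. A domain **satisfies ACCP** if all its nonzero elements are ACCP. It is **atomic** if every nonzero nonunit is a product of irreducibles.

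Following Gotti and Li [5], a domain is **weak-ACCP** if it is atomic and every nonempty finite set $S$ of nonzero elements has a common divisor $d$ such that $s/d$ is ACCP for some $s\in S$. Later papers call this property the *almost ACCP*.

Let $p_1<p_2<\cdots$ be primes, and let $\beta$ be an irrational number with $\sum_i 1/p_i<\beta$. Put

$$
\beta_n=\beta-\sum_{i=1}^{n}\frac1{p_i}\quad(n\ge0),
\qquad
A=\Big\{\frac1{p_k}+\sum_{i\in I}\frac1{p_i}\ :\ I\subset\mathbb N\text{ finite},\ k\in I\Big\}.
$$

Let $M\subset\mathbb R_{\ge0}$ be the additive monoid generated by $A$ and all the $\beta_n$. It spans $\mathbb Q\beta+\mathbb Q$ over $\mathbb Q$, so it has rank two.

**Theorem A** (Gotti–Li [5, Theorem 5.15]). *For every field $F$, the monoid algebra $F[M]$ is weak-ACCP but does not satisfy ACCP.*

In [5] it is also assumed that the primes are odd, that $\sum 1/p_i<1/3$, and that $\beta>1$. We do not need these assumptions.

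For a positive rational $r$, let $M_r$ be the additive monoid generated by $1,r,r^2,\dots$.

**Theorem B.** *Let $r=a/b$, where $1<a<b$ are coprime integers. For every field $F$, the monoid algebra $F[M_r]$ is weak-ACCP but does not satisfy ACCP.*

### Previous results

Grams [6] constructed the first atomic domain without ACCP. Monoid algebras of infinite rank with this property were given by Zaks [8] and by Gotti and Li [4]. Theorem A lowered the rank to two.

The best previous results I know are the two rank-one constructions of Bu, Gotti, Li and Zhao [1], which the authors describe as "rather technical". The first is the case $F=\mathbb Q$, $r=3/4$ of Theorem B. Its proof develops a theory of the factorizations of $P(x^{2^n})$ in $\mathbb Z[x]$. The second uses specially built monoids.

Two other papers discuss atomicity of rank-one algebras that are not weak-ACCP. These are the algebras of generalized Grams monoids [9], and the algebra in [7], whose monoid is that of [5, Example 3.9].

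### What is new

The first contribution is a simpler proof of Theorem A. I keep the strategy of [5], which is to divide by monomials $X^{\beta_n}$ until some exponent involves $\beta$ at most once. The supporting arguments are removed or replaced as follows.

| In [5] | Here |
|---|---|
| Determination of the atoms of $M$ (Proposition 5.10) | Not needed |
| Normal forms in $P=\langle 1/p_i\rangle$, and ACCP for $P$ and $F[P]$ | Not needed |
| A second normal form, and an auxiliary map $\psi$ studied by cases (Lemmas 5.13 and 5.14) | One counting argument |
| A membership criterion for $\langle A\rangle$ adapted from [4], and its application (Lemmas 5.11 and 5.12) | The identity (2) |
| An embedding in a polynomial ring over $F[\mathbb Q]$, with separate arguments for orders $0$ and $1$ | The coset lemma |

The second contribution is Theorem B, which to my knowledge is new in this generality. Its proof uses no theory of polynomial factorization. It implies Gotti's conjecture [2, Conjecture 4.11], recalled in [1], that $\mathbb Q[M_r]$ is atomic whenever $M_r$ is.

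No result from the cited papers is used in the proofs.

## 2. The coset lemma

We begin with two standard remarks.

First, by taking successive quotients in a chain, one sees that $x$ fails to be ACCP exactly when there are nonunits $g_1,g_2,\dots$ such that $g_1\cdots g_n$ divides $x$ for every $n$.

Second, an ACCP nonunit is a product of irreducibles. Indeed, a nonunit that is not such a product has a proper nonunit divisor that is not such a product, and repeating this gives a strictly ascending chain. Hence a domain is weak-ACCP as soon as it has the following property.

> $(*)$ Every nonempty finite set $S$ of nonzero elements has a common divisor $d$ such that $d$ is a product of ACCP elements and $s/d$ is ACCP for some $s\in S$.

Atomicity follows by applying $(*)$ to singletons.

Now let $N$ be any additive submonoid of $\mathbb R_{\ge0}$. We say that $u$ *divides* $v$ in $N$ if $v-u\in N$. The *exponents* of $f=\sum c_eX^e\in F[N]$ are the $e$ with $c_e\neq0$, and $\deg f$ is the largest of them. Degrees add under multiplication. So $F[N]$ is a domain, and its nonzero nonunits are the elements of positive degree.

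**Coset lemma.** *Let $H$ be a subgroup of $\mathbb R$ that contains all sufficiently small elements of $N$. Let $f\in F[N]$, and let $e$ be the largest exponent of $f$ in some coset $C$ of $H$. If $e$ is ACCP in $N$, then $f$ is ACCP in $F[N]$.*

*Proof.* Suppose that $g_1,g_2,\dots$ are nonunits and that $f=g_1\cdots g_nh_n$ with $h_n\in F[N]$ for every $n$. Then $\sum\deg g_i\le\deg f$, so $\deg g_i\to0$. After discarding finitely many $g_i$, we may assume that all their exponents lie in $H$.

Write $h|_C$ for the sum of the terms of $h$ with exponent in $C$. Multiplication by $g_i$ does not move exponents between cosets, so

$$f|_C=g_1\cdots g_n\cdot h_n|_C .$$

Taking degrees, we see that $\deg g_1+\dots+\deg g_n$ divides $e$ in $N$ for every $n$. Each $\deg g_i$ is positive, so $e$ is not ACCP. ∎

## 3. Proof of Theorem A

Each $e\in M$ is uniquely of the form $\lambda\beta+q$ with $\lambda\in\mathbb N_0$ and $q\in\mathbb Q$. Call $\lambda$ the *level* of $e$. It is the number of generators $\beta_n$ in any expression of $e$ as a sum of generators.

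In a generator $1/p_k+\sum_{i\in I}1/p_i\in A$, call $p_k$ the *doubled prime*. Such a generator is at least $2/p_k$. Every $\beta_n$ exceeds $\varepsilon:=\beta-\sum_i1/p_i>0$.

**Step 1. Every $e=\lambda\beta+q\in M$ of level $\lambda\le1$ is ACCP.**

Suppose not. Every nonzero element of $M$ is divisible by a generator, so there is an infinite sequence of generators whose partial sums all divide $e$. These generators tend to $0$. Hence they eventually lie in $A$, and their doubled primes tend to infinity.

Fix an integer $t>e$. Choose $t$ of these generators whose doubled primes are distinct and do not divide the denominator of $q$. Their sum divides $e$, so it extends to an expression of $e$ as a sum of generators. Collecting the terms that come from $A$ gives

$$e=\lambda\beta_m+\sum_i\frac{c_i}{p_i},\qquad c_i\in\mathbb N_0, \tag{1}$$

for some $m$, with $c_k\ge2$ for each of the $t$ chosen primes $p_k$.

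Since $\lambda\le1$, this says that $q=\sum_i(c_i-\delta_i)/p_i$, a finite sum with all $\delta_i\in\{0,1\}$. A chosen prime $p_k$ does not divide the denominator of $q$, so it divides the positive integer $c_k-\delta_k$. Thus $c_k/p_k\ge1$ for $t$ values of $k$. By (1), $e\ge t$, a contradiction.

**Step 2. Every element of level at least $2$ is divisible by $\beta_n$ for all large $n$, and $F[M]$ does not satisfy ACCP.**

For $i\le j$ we have

$$\beta_i+\beta_j-2\beta_{j+1}=\frac1{p_{j+1}}+\sum_{k=i+1}^{j+1}\frac1{p_k}\ \in A. \tag{2}$$

Taking $i=j$ shows that $2\beta_{j+1}$ properly divides $2\beta_j$. So the ideals $(X^{2\beta_j})$ form a strictly ascending chain in $F[M]$.

An element of level at least $2$ is divisible by some $\beta_i+\beta_j$ with $i\le j$. By (2), it is divisible by $2\beta_n$ for every $n>j$.

**Step 3. $F[M]$ satisfies $(*)$.**

Every element of $M$ below $\varepsilon$ is rational, and exponents in the same coset of $\mathbb Q$ have the same level. By Step 1 and the coset lemma with $H=\mathbb Q$, *every element of $F[M]$ with an exponent of level at most $1$ is ACCP.* In particular, each $X^{\beta_n}$ is ACCP.

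Let $S$ be a nonempty finite set of nonzero elements of $F[M]$. If all exponents occurring in $S$ have level at least $2$, then Step 2 lets us divide all of $S$ by one monomial $X^{\beta_n}$. This lowers every level by one. After finitely many such divisions, some member has an exponent of level at most $1$, and is therefore ACCP. The product $d$ of the monomials removed is the divisor required in $(*)$. ∎

## 4. Proof of Theorem B

Since $ar^n=br^{n+1}=ar^{n+1}+(b-a)r^{n+1}$, the ideals $(X^{ar^n})$ form a strictly ascending chain. It remains to prove $(*)$.

The facts about the monoid $M_r$ in Steps 1 and 3 are known; see [5, Example 3.8] and [3, Lemma 3.1]. Their proofs are included for completeness. The new point is Step 2.

Call $u=\sum_{i<n}c_ir^i$ a *digit sum* if the $c_i$ are integers with $0\le c_i<a$. Set $c_i=0$ for $i\ge n$.

**Step 1. Every digit sum is ACCP in $M_r$.**

We show by induction on $n$ that $u$ has only one expression $\sum c_i'r^i$ with $c_i'\in\mathbb N_0$. Then $u$ has finitely many divisors, so it is ACCP.

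The case $n=0$ is clear. For $n\geq1$, clearing denominators gives $c_0'\equiv c_0\pmod a$. So $c_0'=c_0+ka$ with $k\ge0$, and

$$c_1+c_2r+\cdots=\frac{u-c_0}{r}=(c_1'+kb)+c_2'r+\cdots .$$

By induction, the coefficients on the two sides agree. As $c_1<a<b$, this forces $k=0$. Hence $c_i'=c_i$ for all $i$.

**Step 2. Every $f\in F[M_r]$ with an ACCP exponent is ACCP.**

The group $H_n=a^n\mathbb Z[1/b]$ contains $r^i$ for all $i\ge n$, so it contains every element of $M_r$ below $r^n$. These groups decrease, and their intersection is $0$ because $a>1$ is coprime to $b$.

For large $n$, the finitely many exponents of $f$ therefore lie in distinct cosets of $H_n$. Each is then the largest exponent of $f$ in its coset, and the coset lemma applies.

**Step 3. $F[M_r]$ satisfies $(*)$.**

Given $S$, choose $n$ such that all exponents occurring in $S$ lie in $\langle1,r,\dots,r^n\rangle$. Apply the carrying rule $ar^i=br^{i+1}$ for $i=0,\dots,n-1$ in turn. This writes each exponent as

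$$e=u_e+k_er^n,\qquad u_e\text{ a digit sum},\quad k_e\in\mathbb N_0 .$$

Let $k=\min_e k_e$. Then $d=(X^{r^n})^k$ is a common divisor of $S$, and some $s/d$ has a digit sum as an exponent. By Steps 1 and 2, this $s/d$ is ACCP. So is $X^{r^n}$, because $r^n$ is a digit sum. ∎

**Corollary** (Gotti's conjecture, over every field). *Let $r$ be a positive rational such that $M_r$ is atomic. Then $F[M_r]$ is atomic for every field $F$.*

*Proof.* If $r\ge1$, every nonzero nonunit of $F[M_r]$ has degree at least $1$, so $F[M_r]$ satisfies ACCP. If $r=1/b$ for an integer $b\ge2$, then $r^n=br^{n+1}$ shows that $M_r$ has no atoms, so this case does not occur. Theorem B covers all other $r$. ∎
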